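\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\setof}[1]{\left\{#1\right\}}
\newcommand{\trace}[1]{\mathrm{Tr}\left(#1\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hardness of Weaver's Discrepancy Problem\\ without the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a list of vectors of norm at most $\sqrt{\alpha}$ whose outer products add up to the identity.
Spielman and Zhang showed that, for an absolute constant $\kappa>0$, it is NP-hard to tell whether these outer products can be signed so that they cancel exactly, or whether every signing leaves operator norm at least $\kappa\sqrt{\alpha}$.
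We give a short proof with $\kappa = 1/2$ for all $\alpha \le 1/4$.
It is a single reduction from the problem of $2$-coloring a $3$-uniform hypergraph, and it uses no hardness of approximation result.
Each vertex is replaced by the columns of a Hadamard matrix whose rows have been rescaled.

The same proof recovers Spielman and Zhang's gap of $0$ versus $1/4$ at $\alpha = 1/4$.
With a small change, it covers their full range $\alpha \geq \Omega(N^{-1/2})$, where $N$ is the number of vectors.
\end{abstract}

\section{Introduction}

Weaver's discrepancy problem~\cite{weaver04} asks how nearly a collection of rank-one matrices can be made to cancel by a choice of signs.
For a list of vectors $\calV = \vv_1, \ldots, \vv_N$ and signs $\zz \in \setof{\pm 1}^N$, put
\[
  M(\calV, \zz) = \sum_{t} \zz(t)\, \vv_t \vv_t^*
  \qquad\text{and}\qquad
  W(\calV) = \min_{\zz \in \setof{\pm 1}^N} \norm{M(\calV, \zz)} .
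\]
Following~\cite{SZ22}, call the list \emph{$\alpha$-Weaver} if $\sum_t \vv_t \vv_t^* = I$ and every $\norm{\vv_t}^2$ is at most $\alpha$.
In their solution of the Kadison--Singer Problem, Marcus, Spielman, and Srivastava~\cite{MSS15} showed that such lists have $W(\calV) \le \sqrt{8\alpha} + 2\alpha$.
Polynomial time algorithms that find signings of norm $O(\sqrt{\alpha})$ have recently been announced; see, for example, \cite{EJ26,Kat26}.

Spielman and Zhang~\cite{SZ22} proved that this order cannot be beaten efficiently, even on lists that admit a perfect signing.
Their main theorem provides a constant $\kappa > 0$ such that, for each integer $k \ge 2$, distinguishing $W(\calV) = 0$ from $W(\calV) \ge \kappa/\sqrt{k}$ is NP-hard for $1/(2k)$-Weaver lists.
They note that $k$ may grow like $\sqrt{N}$.
By a separate argument they obtain a gap of $0$ versus $1/4$ when $\alpha = 1/4$.
Jourdan, Macgregor, and Sun~\cite{JMS23} independently obtained a constant gap at $\alpha = 1/4$, starting from a restricted form of NAE-3SAT.

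We prove that, for every rational $0 < \alpha \le 1/4$, it is NP-hard to distinguish $\alpha$-Weaver lists with $W(\calV) = 0$ from those with $W(\calV) \ge \sqrt{\alpha}/2$ (Theorem~\ref{thm:main}).
Setting $\alpha = 1/(2k)$ gives the main theorem of~\cite{SZ22} with $\kappa = 1/\sqrt{8}$, and setting $\alpha = 1/4$ gives its other theorem.
We then let $\alpha$ shrink with $N$ (Theorem~\ref{thm:small}).
The only outside fact we need is that $2$-coloring a $3$-uniform hypergraph is NP-complete.

The earlier proofs for small $\alpha$ that we know of all begin with a hardness of approximation result obtained by PCP methods.
Spielman and Zhang, like Charikar, Newman, and Nikolov~\cite{CNN11} in their work on Spencer's problem, use the gap version of 2-2 Set Splitting~\cite{Gur04}.
They limit the occurrences of each variable, build a $1/4$-Weaver list whose signed sums have many large diagonal entries, and then compress blocks of coordinates in a second reduction.
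Akbas and Sra~\cite[Proposition C.2]{AS26} derive a gap of order $\sqrt{\alpha}$ from the same bounded-occurrence problem.
The closest argument to ours is that of Vagnozzi~\cite{Vag26}, who takes $\alpha = 1/(r+2)$ for even $r \geq 4$ and obtains a better constant as $r$ grows: it tends to $1$.
He starts from a theorem of Guruswami and Lee~\cite{GL18} on approximately coloring $r$-uniform hypergraphs, and applies a theorem of Kun~\cite{Kun13} so that no two edges share two vertices.
He then represents each vertex by the columns of a Hadamard matrix, and rounds the average signs of these columns to a $3$-coloring.

We also represent a variable by the columns of a Hadamard matrix and read off their average sign; Lemma~\ref{lem:gadget} is a weighted form of Vagnozzi's calculation.
Our padding by multiples of coordinate vectors comes from~\cite{SZ22}.
The new step is to give the rows of the Hadamard matrix \emph{different scales}.
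In the proofs of Spielman--Zhang and Vagnozzi, the bound $\sqrt{\alpha}$ is assembled from small errors made by many sets or many variables, and this is why they need a gap in the source problem.
With unequal scales, one variable whose signs are inconsistent already forces norm $\sqrt{\alpha}/2$, and so does one violated set.
The gap problem, the restrictions on occurrences and intersections, and the second reduction all become unnecessary for Theorem~\ref{thm:main}.

\section{Notation}

All vectors are real, and $\vv^*$ is the transpose of $\vv$.
The standard basis vector for coordinate $a$ is $\ee_a$, and $\one$ is the all-ones vector.
Norms are Euclidean for vectors and operator norms for matrices.
Our lower bounds use only that $\norm{M}$ is at least the norm of each column of $M$.

When $K$ is a power of $2$, we let $H$ be the $K$-by-$K$ Hadamard matrix obtained as a tensor power of
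$\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$.
Its entries are $\pm 1$, its first row is $\one^*$, and $HH^* = H^*H = KI$.

\section{Set Splitting}

An instance of \emph{3-Set Splitting} is a list $S_1, \ldots, S_m$ of three-element subsets of $\setof{1, \ldots, n}$, whose members we call variables.
An assignment $\xx \in \setof{\pm 1}^n$ \emph{splits} $S_j$ if it is not constant on $S_j$, that is, if $\sum_{i \in S_j} \xx(i) = \pm 1$.
The instance is \emph{satisfiable} if one assignment splits every set.
This problem is also known as $2$-coloring a $3$-uniform hypergraph, and as monotone NAE-3SAT.

\begin{theorem}[Lov\'asz~\cite{Lov73}]\label{thm:lovasz}
Deciding whether an instance of 3-Set Splitting is satisfiable is NP-complete.
\end{theorem}

The following routine refinement is needed only for counting vectors in Section~\ref{sec:small}.
The four sets in its proof also appear in the appendix of~\cite{SZ22}.

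\begin{lemma}\label{lem:seven}
3-Set Splitting is NP-complete on instances in which each variable lies in at most $7$ sets.
\end{lemma}

\begin{proof}
Given variables $u$ and $y$, take new variables $a, b, c$ and the sets
\[
  \setof{u,y,a}, \quad \setof{u,y,b}, \quad \setof{u,y,c}, \quad \setof{a,b,c}.
\]
Values of $u$ and $y$ extend to an assignment splitting all four exactly when they differ.
Replace the occurrences of each original variable by distinct copies, arranged in a path.
For consecutive copies $u$ and $u'$, take a new variable $y$ and use this device to make $y$ differ from both.
This forces the copies to agree and preserves satisfiability.
No variable lies in more than $1 + 3 + 3$ sets.
\end{proof}

\section{Constant $\alpha$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $0 < \alpha \le 1/4$ be rational.
For $\alpha$-Weaver lists $\calV$ with rational entries, distinguishing $W(\calV) = 0$ from $W(\calV) \ge \sqrt{\alpha}/2$ is NP-hard.
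\end{theorem}

We will turn each variable into $K$ vectors, and we want most of them to receive the same sign.
To arrange this we rescale the rows of $H$, giving the first row a constant scale and almost all the others a scale near $\sqrt{\alpha}$.
The lengths of the columns are governed by the typical scale, so they are small.
The penalty for mixed signs is governed by the product of the two scales, so it has order $\sqrt{\alpha}$.

\begin{lemma}\label{lem:gadget}
Let $K$ be a power of $2$, and let $D$ be a diagonal matrix with entries $d_1, \ldots, d_K \ge p > 0$.
Let $\calQ = \qq_1, \ldots, \qq_K$ be the columns of $DH/\sqrt{K}$.
Then $M(\calQ, \one) = D^2$, and $\norm{\qq_t}^2 = \trace{D^2}/K$ for all $t$.
Moreover, if the entries of $\zz \in \setof{\pm 1}^K$ have average $\mu$, then
\begin{enumerate}
\item[a.] $M(\calQ, \zz)$ has the same diagonal as $\mu D^2$, and
\item[b.] the off-diagonal part of the first column of $M(\calQ, \zz)$ has squared norm at least $d_1^2\, p^2 (1 - \mu^2)$.
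\end{enumerate}
\end{lemma}

\begin{proof}
We have $M(\calQ, \one) = DHH^*D/K = D^2$.
The formula for $\norm{\qq_t}^2$ and part a both follow from $\qq_t(a)^2 = d_a^2/K$.

Every $\qq_t$ has first entry $d_1/\sqrt{K}$.
So the first column of $M(\calQ, \zz)$ is $d_1 D \yy$, where $\yy = H\zz/K$.
The vector $\yy$ has norm $1$ and first entry $\mu$, so the squares of its other entries sum to $1 - \mu^2$.
Multiplication by $d_1 D$ scales each of these entries by at least $d_1 p$, which gives part b.
\end{proof}

Here is the reduction.
Let $S_1, \ldots, S_m$ be an instance of 3-Set Splitting, and let $\Delta \geq 1$ be the largest number of sets containing one variable.
Let $L$ be the least power of $2$ that is at least $100\sqrt{\Delta/\alpha}$, and put $K = L^2$.
As $1/L \le \sqrt{\alpha}/100$, we may choose a multiple $p$ of $1/L$ with
\[
  0.98\sqrt{\alpha} \le p \le 0.99\sqrt{\alpha}.
\]
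There are three kinds of coordinates, and each coordinate $a$ has a \emph{scale} $d(a)$:
\begin{itemize}
\item each set $S_j$ has a \emph{set coordinate} $j$, of scale $1/2$;
\item each variable $i$ has a \emph{hub} $h_i$, of scale $11/16$;
\item the remaining coordinates are \emph{light}, and have scale $p$.
\end{itemize}
Every scale is at least $p$, is a multiple of $1/L$, and has square at most $1/2$.

For each variable $i$, form a list $T_i$ of $K$ coordinates: first the hub $h_i$, then the coordinates of the sets that contain $i$, and then enough new light coordinates to fill the list.
Let $D_i$ be the diagonal matrix of their scales.
The \emph{vectors of variable $i$} are the $K$ columns of $D_i H / L$, placed on the coordinates $T_i$ and extended by zeros.

Define the \emph{load} of a coordinate $a$ to be
\[
  g(a) = \sum_{i \,:\, a \in T_i} d(a)^2 .
\]
Set coordinates have load $3/4$, and all others have load at most $1/2$.
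For each $a$ we add $K(1 - g(a))$ copies of $\ee_a / L$, which we call \emph{padding}.
This number is an integer because $K d(a)^2$ is.
The list $\calV$ consists of the vectors of all the variables together with the padding.

\begin{lemma}\label{lem:reduction}
The list $\calV$ is $\alpha$-Weaver.
If the instance is satisfiable, then $W(\calV) = 0$.
Otherwise, $W(\calV) \ge \sqrt{\alpha}/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget}, the outer products of the vectors of the variables sum to the diagonal matrix of loads.
The padding raises each diagonal entry to $1$.
A padding vector has squared norm $1/K \le \alpha$.
At most $\Delta + 1$ coordinates in $T_i$ are not light, so a vector of variable $i$ has squared norm
\[
  \frac{\trace{D_i^2}}{K} \le p^2 + \frac{\Delta + 1}{2K} \le 0.9801\,\alpha + 0.0001\,\alpha \le \alpha .
\]

Suppose that $\xx$ splits every set, and give all the vectors of variable $i$ the sign $\xx(i)$.
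Together the variables contribute a diagonal matrix, with entries
\[
  s(a) = \sum_{i \,:\, a \in T_i} \xx(i)\, d(a)^2 .
\]
We have $\abs{s(a)} \le 1 - g(a)$: both sides equal $1/4$ at a set coordinate, and elsewhere $\abs{s(a)} \le g(a) \le 1/2$.
Also, as $K$ is even, the integers $Ks(a)$, $Kg(a)$, and $K(1 - g(a))$ have the same parity.
So we can choose the $K(1 - g(a))$ signs of the padding at $a$ to sum to $-Ks(a)$.
The signed sum is then the zero matrix.

Now suppose that the instance is unsatisfiable.
Fix any signing of $\calV$, let $M$ be its signed sum, and let $\mu_i$ be the average sign of the vectors of variable $i$.
There are two cases.

First, say that $\abs{\mu_i} \le 2/3$ for some $i$.
The hub $h_i$ lies in no list other than $T_i$, and the padding affects only the diagonal.
Thus the off-diagonal entries in column $h_i$ of $M$ come from variable $i$ alone, and part b of Lemma~\ref{lem:gadget} gives
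\[
  \norm{M}^2 \ge \left(\frac{11}{16}\right)^2 (0.98)^2\, \alpha \cdot \frac{5}{9} > \frac{\alpha}{4}.
\]

Otherwise, $\abs{\mu_i} > 2/3$ for all $i$.
The signs of the $\mu_i$ fail to split some set $S_j$, and so $\bigl|\sum_{i \in S_j} \mu_i\bigr| > 2$.
By part a of Lemma~\ref{lem:gadget}, the variables contribute $\frac14 \sum_{i \in S_j} \mu_i$ to $M(j,j)$.
The padding contributes at most $1 - g(j) = 1/4$ in absolute value.
Therefore
\[
  \norm{M} \ge \abs{M(j,j)} > \frac{2}{4} - \frac{1}{4} = \frac14 \ge \frac{\sqrt{\alpha}}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $K = O(m/\alpha)$.
There are at most $m + nK$ coordinates, with $K$ vectors for each variable and at most $K$ padding vectors for each coordinate.
All entries are multiples of $1/K$ in $[-1,1]$.
So $\calV$ can be written down in time polynomial in $n$, $m$, and $1/\alpha$.
Now apply Theorem~\ref{thm:lovasz} and Lemma~\ref{lem:reduction}.
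\end{proof}

\section{Shrinking $\alpha$}\label{sec:small}

\begin{theorem}\label{thm:small}
There is a constant $C$ with the following property.
Let $\alpha(N)$ be rational, computable in time polynomial in $N$, and such that $C N^{-1/2} \le \alpha(N) \le 1/4$ for all large $N$.
Then, for $\alpha(N)$-Weaver lists $\calV$ of $N$ vectors, distinguishing $W(\calV) = 0$ from $W(\calV) \ge \sqrt{\alpha(N)}/2$ is NP-hard.
\end{theorem}

We only need to make the reduction use fewer vectors.
The proof of Lemma~\ref{lem:reduction} never uses that different variables have different light coordinates, only that each light coordinate has load at most $1/2$.
So variables may share them.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take an instance as in Lemma~\ref{lem:seven}, with $n$ variables.
We may assume that $n$ is large.
Put $N = n^2$ and $\alpha = \alpha(N) \ge C/n$.
As $\Delta \le 7$, we have $m = O(n)$ and $K = O(1/\alpha)$.

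Divide the variables into at most $4\alpha n + 1$ groups of size at most $1/(2\alpha)$; this is possible because $\lfloor 1/(2\alpha) \rfloor \ge 1/(4\alpha)$.
Give each group a pool of $K$ light coordinates.
Carry out the reduction of Section~\ref{sec:main}, but fill each list $T_i$ with distinct coordinates from the pool of its group.
A light coordinate now has load at most $p^2/(2\alpha) \le 1/2$, so Lemma~\ref{lem:reduction} still holds.

The number of coordinates is at most $m + n + (4\alpha n + 1)K = O(n + 1/\alpha)$.
Hence, for an absolute constant $c \geq 1$, the number of vectors is at most
\[
  c \left( \frac{n}{\alpha} + \frac{1}{\alpha^2} \right)
  \le c \left( \frac{1}{C} + \frac{1}{C^2} \right) n^2 .
\]
This is at most $N$ if $C = 2c$.
Appending zero vectors brings the count to exactly $N$ and changes no signed sum.
\end{proof}

\section{Remarks}

The numbers $11/16$, $0.98$, and $0.99$ were picked so that the entries are rational and the bound at $\alpha = 1/4$ matches that of~\cite{SZ22}.
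They play no other role.
In particular, no rounding is needed to represent the vectors, whatever the rational value of $\alpha$.

We have not tried to optimize the constant $1/2$, and for small fixed $\alpha$ the constant in~\cite{Vag26} is larger.
The rounding threshold in our argument cannot be lower than $1/3$, because the padding can cancel three averages that all equal $1/3$.
It would be interesting to know whether constants approaching $1$ can also be reached from an NP-complete problem with no gap.

\end{document}
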